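\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Corint}[Thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\Cr}{{\rm C}^\ast_r}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\title[Intermediate algebras without functions]{Nuclear intermediate algebras of boundary actions containing no functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that for every non-elementary hyperbolic group $\Gamma$, there is a nuclear \Cs-algebra between $\Cr(\Gamma)$ and $C(\partial\Gamma)\rtimes\Gamma$ which contains no non-constant function on $\partial\Gamma$. The same holds for lattices in simple Lie groups of real rank one. Thus, in contrast to the case of irreducible lattices in products of such groups, intermediate algebras need not be crossed products. For hyperbolic groups, we also show that every intermediate algebra other than $\Cr(\Gamma)$ has continuum many maximal subalgebras which contain $\Cr(\Gamma)$ and do not come from quotients of the boundary.
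\end{abstract}
\maketitle

\section{Introduction}
Let a countable group $\Gamma$ act on a compact space $X$. By an \emph{intermediate algebra} we mean a \Cs-algebra $A$ with
\[\Cr(\Gamma)\subset A\subset C(X)\rtimes\Gamma.\]
Each equivariant quotient $Y$ of $X$ gives an intermediate algebra $C(Y)\rtimes\Gamma$. Further examples come from ideals of $\Cr(\Gamma)$. Amrutam, Glasner, and Glasner asked whether these are essentially the only sources of intermediate algebras, and they singled out the case that $\Cr(\Gamma)$ is simple \cite[Question 1.1]{AGG}. They call the action \emph{reflecting} if every intermediate algebra is of the form $C(Y)\rtimes\Gamma$. They call it \emph{almost reflecting} if every intermediate algebra is preserved by the canonical conditional expectation $E$ onto $C(X)$.

There are several positive results. Suzuki \cite{Suz2} found Cantor systems with no proper intermediate algebra. Uniformly rigid actions of convergence groups are treated in \cite{AGG}, and relative versions under freeness assumptions in \cite{Suz3, Och}. Recently, Houdayer and Le Bars \cite{HL} proved a noncommutative version of Dani's factor theorem \cite{Dan}. It shows that the boundary action of an irreducible lattice in a product of rank one groups is reflecting.

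In this paper we settle the case of a single rank one group, and that of the Gromov boundary of a hyperbolic group. These boundaries have many quotients (see e.g.\ \cite[Section 4]{Suz1}), so the question is whether the quotients account for all intermediate algebras. We show that they do not, even for the nuclear ones.

The natural setting is that of convergence actions. \emph{Throughout the paper, $\Gamma$ is a countable group with a minimal convergence action on an infinite compact metrizable space $X$.}

\begin{Thmint}\label{Thm:A}
Assume that $\Gamma$ is finitely generated. Then there is an intermediate algebra $B$ with the following properties.
\begin{enumerate}[\upshape (1)]
\item $B\cap C(X)=\mathbb{C}$, while $E(B)$ is dense in $C(X)$.
\item For every quasi-invariant probability measure $\mu$ on $X$, the algebra $B$ is weakly dense in the von Neumann crossed product of $L^\infty(X,\mu)$ by $\Gamma$.
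\item $B$ is nuclear if and only if the action is amenable.
\end{enumerate}
For the boundary action of the free group $\mathbb{F}_d$ $(2\leq d<\infty)$, there are continuum many such $B$ which are maximal subalgebras of $C(\partial\mathbb{F}_d)\rtimes\mathbb{F}_d$.
\end{Thmint}

Property (2) says that the von Neumann crossed products cannot distinguish $B$ from the whole algebra.

\begin{Corint}\label{Cor:B}
Consider one of the following actions.
\begin{itemize}
\item A non-elementary hyperbolic group acting on its Gromov boundary.
\item A lattice in a connected simple Lie group with finite center and real rank one, acting on the boundary of the symmetric space.
\end{itemize}
Then there is a nuclear intermediate algebra which contains no non-constant function. It is simple when $\Cr(\Gamma)$ is simple. The action is not almost reflecting.
\end{Corint}

Since $\Cr(\mathbb{F}_2)$ is simple \cite{Pow}, the question of \cite{AGG} has a negative answer already for $\mathbb{F}_2\curvearrowright\partial\mathbb{F}_2$.

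Our second theorem shows that algebras not preserved by $E$ occur throughout the lattice of intermediate algebras.

\begin{Thmint}\label{Thm:C}
Let $A$ be an intermediate algebra with $E(A)\neq\mathbb{C}$. Then $A$ has continuum many maximal subalgebras $B$ such that $\Cr(\Gamma)\subset B$, $E(B)$ is dense in $E(A)$, and $E(B)\not\subset B$. They can be chosen to be nuclear when $A$ is nuclear.
\end{Thmint}

Minimal ambient nuclear \Cs-algebras of the reduced free group \Cs-algebras exist by \cite{Suz2}. The next corollary shows that none of them lies in the boundary algebra. Here AP stands for the approximation property of Haagerup and Kraus.

\begin{Corint}\label{Cor:D}
The set of nuclear intermediate algebras has no minimal element. If $\Gamma$ has the AP $($for instance, if $\Gamma$ is hyperbolic$)$, then every intermediate algebra $A\neq\Cr(\Gamma)$ admits a sequence
\[A=A_0\supsetneq A_1\supsetneq\cdots,\qquad \bigcap_{n}A_n=\Cr(\Gamma),\]
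with $A_{n+1}$ maximal in $A_n$. The terms are nuclear if $A$ is nuclear, and they are mutually non-isomorphic if $K_0(A)$ and $K_1(A)$ have finite rank.
\end{Corint}

All our algebras are equalizers $\{a:\pi_0(a)=\pi_1(a)\}$ of two representations which agree on $\Gamma$. The main observation is that if the two representations also agree modulo compact operators, and their restriction to $\Gamma$ has finite length, then passing to the equalizer changes the second dual only in finitely many type I factors. For free groups, representations with two realizations on the boundary are well known. The examples we use go back to Yoshizawa \cite{Yos} and to Fig\`a-Talamanca and Picardello \cite{FP}. The phenomenon is studied under the name \emph{duplicity} by Hebisch, Kuhn, and Steger \cite{HKS}, whose finite trace condition is a Hilbert--Schmidt version of our compactness condition.

\subsection*{Organization of the paper}
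Section \ref{Sec:pre} collects facts on convergence actions and induced representations. In Section \ref{Sec:eq} we study equalizers. Section \ref{Sec:free} treats the free groups, and the general case of Theorem \ref{Thm:A} is deduced from this in Section \ref{Sec:A}. Theorem \ref{Thm:C} is proved in Section \ref{Sec:C}. In Section \ref{Sec:cons} we compute the effect on K-theory and prove Corollary \ref{Cor:D}.

\subsection*{Notation}
Crossed products are reduced, and representations are unital. The normal extension of a representation $\pi$ of $A$ to $A^{\ast\ast}$ is denoted by $\bar\pi$. A maximal subalgebra means a maximal proper \Cs-subalgebra. We write $\mathbb{B}(H)$ and $\mathbb{K}(H)$ for the bounded and the compact operators on $H$. We fix a metric ${\rm d}$ on $X$. For a free group with a given basis, a \emph{letter} is a basis element or its inverse. The boundary is the space of infinite reduced words $\omega=\omega_1\omega_2\cdots$, and $[w]$ is the set of those which begin with the reduced word $w$.

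\section{Preliminaries}\label{Sec:pre}
\subsection{Convergence actions}
An action on $X$ is a \emph{convergence action} if the induced action on the space of triples of distinct points is proper. An element $t\in\Gamma$ is \emph{loxodromic} if it has two distinct fixed points $t^+,t^-$ such that $t^{\pm n}\to t^\pm$ locally uniformly on $X\setminus\{t^\mp\}$ as $n\to\infty$. We use the following facts, for which we refer to \cite{Bow} and \cite[Section 2]{Tuk}.
\begin{enumerate}[(F1)]
\item Every sequence of distinct elements of $\Gamma$ has a subsequence $(g_n)$ for which there are $\alpha,\beta\in X$ such that $g_n\to\alpha$ locally uniformly on $X\setminus\{\beta\}$ and $g_n^{-1}\to\beta$ locally uniformly on $X\setminus\{\alpha\}$.
\item Under our standing assumptions, the pairs $(t^+,t^-)$ with $t$ loxodromic are dense in $X\times X$.
\end{enumerate}

\subsection{Schottky subgroups}
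\begin{Def}
A \emph{Schottky pair} $(\Lambda,L)$ is one of the following.
\begin{itemize}
\item (Rank one) $\Lambda=\langle t\rangle$ and $L=\{t^+,t^-\}$ for a loxodromic element $t$.
\item (Rank two) $\Lambda$ is a free subgroup of $\Gamma$ with a basis of two elements, and $L$ is the image of a $\Lambda$-equivariant embedding $\partial\Lambda\to X$.
\end{itemize}
In both cases we identify $L$ with $\partial\Lambda$.
\end{Def}

The next two lemmas are of a standard nature, and we include proofs for completeness.

\begin{Lem}\label{Lem:pp}
Let $t_1,t_2$ be loxodromic elements with no common fixed point. Then there is a Schottky pair $(\Lambda,L)$ of rank two with $t_1^+,t_2^+\in L$.
\end{Lem}
\begin{proof}
Consider the four letters $x=t_i^{\pm N}$. Choose mutually disjoint closed neighborhoods $U_x$ of the points $x^+$, and put $V_x:=X\setminus{\rm int}(U_{x^{-1}})$. Take $N$ so large that $xV_x\subset{\rm int}(U_x)$ for all $x$.

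For an infinite reduced word $\omega$, put $g_n:=\omega_1\cdots\omega_n$. Then
\[g_{n+1}V_{\omega_{n+1}}\subset g_nU_{\omega_{n+1}}\subset g_nV_{\omega_n}.\]
We claim that these sets shrink to a point. The $g_n$ are distinct by the ping-pong lemma. Pass to a subsequence as in (F1) along which $\omega_n$ is a fixed letter $x$. The element $g_n^{-1}$ maps $V_{\omega_1^{-1}}$, which contains a point other than $\alpha$, into the compact set $x^{-1}V_{x^{-1}}\subset{\rm int}(U_{x^{-1}})$. Hence $\beta\notin V_x$, and so $g_nV_x$ shrinks to $\alpha$.

Sending $\omega$ to this point gives a continuous equivariant map. It is injective because the $U_x$ are disjoint, and it sends $xxx\cdots$ to $x^+$.
\end{proof}

For rank one pairs in hyperbolic groups, the next lemma is the main step in the construction of boundary quotients in \cite[Section 4]{Suz1}.

\begin{Lem}\label{Lem:null}
Let $(\Lambda,L)$ be a Schottky pair and let $\varepsilon>0$. Then only finitely many cosets $g\Lambda$ satisfy $\diam(gL)\geq\varepsilon$. In particular, $\Lambda$ has finite index in the stabilizer of the set $L$.
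\end{Lem}
\begin{proof}
Let $c>0$ be the least distance between $[x]$ and $[y]$ for distinct letters $x,y$. Let $\xi,\eta\in L$ and $\zeta\in X$ be three distinct points. Let $(h_k)_{k\in\mathbb{Z}}$ be the geodesic from $\xi$ to $\eta$ in the Cayley tree of $\Lambda$, and write
\[(\xi_k,\eta_k,\zeta_k):=h_k^{-1}(\xi,\eta,\zeta).\]
Then ${\rm d}(\xi_k,\eta_k)\geq c$ for all $k$.

We have ${\rm d}(\zeta_k,\xi_k)\to0$ as $k\to+\infty$. This is clear in rank one. In rank two, consider a subsequence along which $h_k^{-1}$ converges to a constant off a point $\beta$. By (F1), it is enough to show that $\beta=\eta$. If not, take $\xi'\in L\setminus\{\beta,\eta\}$. Then $h_k^{-1}\xi'$ and $h_k^{-1}\eta$ have the same limit along the subsequence. This is impossible, since they begin with different letters for large $k$.

By symmetry, ${\rm d}(\zeta_k,\eta_k)\to0$ as $k\to-\infty$. Hence there is $k$ with
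\[{\rm d}(\zeta_k,\xi_k)\geq c/2>{\rm d}(\zeta_{k+1},\xi_{k+1}).\]
Then ${\rm d}(\zeta_{k+1},\eta_{k+1})\geq c/2$. Since the letters act uniformly continuously, the triple $(\xi_k,\eta_k,\zeta_k)$ is $c'$-separated for a constant $c'>0$ depending only on $(\Lambda,L)$.

We may assume that $\varepsilon$ is so small that $X$ contains a $2\varepsilon$-separated triple. If $\diam(gL)\geq\varepsilon$, we can then choose $\xi,\eta,\zeta$ as above with $g(\xi,\eta,\zeta)$ $\varepsilon$-separated. The element $gh_k\in g\Lambda$ maps a $c'$-separated triple to an $\varepsilon$-separated triple. By properness, only finitely many elements of $\Gamma$ do so.
\end{proof}

\subsection{Induced representations}
Let $\Lambda$ be a subgroup of $\Gamma$ and let $L\subset X$ be a non-empty closed $\Lambda$-invariant set. Let
\[\Phi\colon C(X)\rtimes\Gamma\to C(L)\rtimes\Lambda\]
be the conditional expectation onto $C(X)\rtimes\Lambda$ followed by restriction to $L$. For a representation $\rho$ of $C(L)\rtimes\Lambda$ on $K$, denote by $\Ind\rho$ the minimal Stinespring dilation of $\rho\circ\Phi$. It acts on $\bigoplus_{g\Lambda\in\Gamma/\Lambda}gK$. Its restriction to $\Gamma$ is the representation induced from $\rho|_\Lambda$, and $f\in C(X)$ acts by
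\[gv\mapsto g\rho\big((f\circ g)|_L\big)v\qquad(g\in\Gamma,\ v\in K).\]
We only use this when $\Lambda\curvearrowright L$ is amenable. In that case every covariant pair defines a representation of $C(L)\rtimes\Lambda$ \cite[Section 4.3]{BO}.

\begin{Lem}\label{Lem:ind}
Assume that $\diam(gL)\to0$ as $g\Lambda\to\infty$ in $\Gamma/\Lambda$. Let $\rho_0,\rho_1$ be representations of $C(L)\rtimes\Lambda$ on $K$ which agree on $\Lambda$ and agree modulo compact operators. Then $\Ind\rho_0$ and $\Ind\rho_1$ agree on $\Gamma$ and agree modulo compact operators.
\end{Lem}
\begin{proof}
The first assertion is clear, so it suffices to check the second on $f\in C(X)$. The difference is the direct sum of the compact operators $(\rho_0-\rho_1)((f\circ g)|_L)$. Since $\rho_0-\rho_1$ vanishes on constants, the norm of such a summand is at most $2\diam f(gL)$. This tends to $0$ as $g\Lambda\to\infty$.
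\end{proof}

\section{Equalizers of representations}\label{Sec:eq}
\begin{Def}
Let $A$ be an intermediate algebra. A pair $(\pi_0,\pi_1)$ of representations of $A$ on a Hilbert space $H$ is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item $\pi_0$ and $\pi_1$ agree on $\Gamma$.
\item $\pi_0(a)-\pi_1(a)$ is compact for every $a\in A$.
\item The commutant $\pi_0(\Gamma)'$ is finite dimensional.
\end{itemize}
Its \emph{equalizer} is the intermediate algebra $\{a\in A:\pi_0(a)=\pi_1(a)\}$.
\end{Def}

The third condition means that $\pi_0|_\Gamma$ is a finite direct sum of irreducible representations. Thus admissibility passes to finite direct sums. It also passes to restrictions to smaller intermediate algebras.

\begin{Prop}\label{Prop:eq}
Let $(\pi_0,\pi_1)$ be an admissible pair for $A$, with equalizer $B$. Then, inside $A^{\ast\ast}$,
\begin{equation}\label{eq:bidual}
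B^{\ast\ast}=\{x\in A^{\ast\ast}:\bar\pi_0(x)=\bar\pi_1(x)\}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[\upshape (i)]
\item $B$ is nuclear if and only if $A$ is nuclear.
\item If $\rho$ is a representation of $A$ whose restriction to $\Gamma$ is a multiple of the regular representation, then $\rho(B)''=\rho(A)''$.
\item $E(B)$ is dense in $E(A)$.
\item If $\pi_0|_\Gamma$ is irreducible and $B\neq A$, then $B$ is maximal in $A$, and the inclusion $B\subset A$ determines $\pi_0|_\Gamma$ up to equivalence.
\end{enumerate}
\end{Prop}
\begin{proof}
Consider the bounded linear map $\delta:=\pi_0-\pi_1\colon A\to\mathbb{K}(H)$. Under the identification $\mathbb{K}(H)^{\ast\ast}=\mathbb{B}(H)$, we have $\delta^{\ast\ast}=\bar\pi_0-\bar\pi_1$. We first show that $\delta^{\ast\ast}$ has closed range.

Write $H=\bigoplus_{i=1}^rH_i\otimes\mathbb{C}^{m_i}$ so that $N:=\pi_0(\Gamma)''=\bigoplus_i\mathbb{B}(H_i)\otimes1$. Then
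\[\mathbb{B}(H)\oplus\mathbb{B}(H)=\bigoplus_{i,j}\mathbb{B}(H_j,H_i)\otimes(\mathbb{M}_{m_i,m_j}\oplus\mathbb{M}_{m_i,m_j}).\]
The von Neumann algebra $M:=(\bar\pi_0\oplus\bar\pi_1)(A^{\ast\ast})$ contains the diagonal copy of $N$. So it is a weak$^\ast$-closed $N$-subbimodule of this space. Multiplying on both sides by rank one operators on the $H_i$, we see that
\[M=\bigoplus_{i,j}\mathbb{B}(H_j,H_i)\otimes W_{ij},\]
where $W_{ij}\subset\mathbb{M}_{m_i,m_j}\oplus\mathbb{M}_{m_i,m_j}$ is the span of the slices of the $(i,j)$-blocks of elements of $M$. Therefore the range of $\delta^{\ast\ast}$ is
\[\bigoplus_{i,j}\mathbb{B}(H_j,H_i)\otimes\{v-w:(v,w)\in W_{ij}\},\]
which is closed.

By the closed range theorem, $\delta^\ast$ and $\delta$ have closed range too, and the range of $\delta^\ast$ is $(\ker\delta)^\perp=B^\perp$. Hence $\ker\delta^{\ast\ast}=B^{\perp\perp}=B^{\ast\ast}$. This proves \eqref{eq:bidual}.

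Let $p\in A^{\ast\ast}$ be the central support of $\pi_0\oplus\pi_1$. By \eqref{eq:bidual} we have $A^{\ast\ast}(1-p)\subset B^{\ast\ast}$, and thus
\begin{equation}\label{eq:dec}
B^{\ast\ast}=B^{\ast\ast}p\oplus A^{\ast\ast}(1-p).
\end{equation}
Both $B^{\ast\ast}p$ and $A^{\ast\ast}p$ act faithfully on $H\oplus H$ with finite dimensional commutant. So they are finite direct sums of type I factors.

(i): A \Cs-algebra is nuclear if and only if its second dual is injective \cite[Section 9.3]{BO}. For both $A$ and $B$, this is equivalent to the injectivity of $A^{\ast\ast}(1-p)$.

(ii): If $\bar\rho(p)\neq0$, then $\rho$ contains an irreducible summand of $\pi_0\oplus\pi_1$. Hence $\rho|_\Gamma$ has an irreducible subrepresentation. A multiple of the regular representation of an infinite group has none. So $\bar\rho(p)=0$, and the claim follows from \eqref{eq:dec}.

(iii): Let $\mu$ be a complex measure on $X$ which annihilates $E(B)$. The functional $\mu\circ E$ is a matrix coefficient of the regular representation of $C(X)\rtimes\Gamma$ on $L^2(X,|\mu|)\otimes\ell^2(\Gamma)$. By (ii), it vanishes on $A$. Now apply the Hahn--Banach theorem.

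(iv): An intertwiner between $\pi_0$ and $\pi_1$ commutes with $\pi_0(\Gamma)$, so it is a scalar. Since $\pi_0\neq\pi_1$, they are inequivalent irreducible representations. Thus $A^{\ast\ast}p=\mathbb{B}(H)\oplus\mathbb{B}(H)$, and $B^{\ast\ast}p$ is the diagonal.

Let $D$ be a \Cs-algebra between $B$ and $A$. Then $\{y:(0,y)\in D^{\ast\ast}p\}$ is a weak$^\ast$-closed ideal of $\mathbb{B}(H)$. Hence $D^{\ast\ast}$ is either $B^{\ast\ast}$ or $A^{\ast\ast}$, and $D=A\cap D^{\ast\ast}$ is either $B$ or $A$. Finally, \eqref{eq:dec} shows that $\pi_0,\pi_1$ is, up to equivalence, the only pair of inequivalent irreducible representations of $A$ which become equivalent on $B$.
\end{proof}

\section{Free group case}\label{Sec:free}
Let $\Lambda=\mathbb{F}_d$ with $2\leq d<\infty$. Put $L:=\partial\Lambda$ and $q:=2d-1$. Let $\nu$ be the probability measure on $L$ which gives equal mass to all cylinders $[w]$ of a given length, and put $K:=L^2(L,\nu)$.

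We recall the spherical principal series \cite{FP}. For $\theta\in\mathbb{R}$, put $z:=\sqrt q\,e^{i\theta}$, and define a unitary representation $\sigma_\theta$ of $\Lambda$ on $K$ by
\[(\sigma_\theta(w)v)(\omega):=z^{2m(w,\omega)-|w|}\,v(w^{-1}\omega).\]
Here $m(w,\omega)$ is the length of the longest common prefix of $w$ and $\omega$. Together with the multiplication operators, $\sigma_\theta$ defines a representation $\tilde\sigma_\theta$ of $C(L)\rtimes\Lambda$.

For $n\geq0$, let $K_n$ be the span of the functions $\sum_xc_x1_{[wx]}$, where $|w|=n$, $x$ runs over the letters with $|wx|=n+1$, and $\sum_xc_x=0$. These spaces are finite dimensional, and $K=\mathbb{C}1\oplus\bigoplus_{n\geq0}K_n$.

The following lemma is known \cite{FP, MZ}. We give a short proof.

\begin{Lem}\label{Lem:ps}
The representations $\sigma_\theta$ with $0<\theta<\pi$ are irreducible and mutually inequivalent. For each such $\theta$, there is a unitary $J$ on $K$ with $J\sigma_\theta(\cdot)J^\ast=\sigma_{-\theta}$ and $J1=1$. It acts on $K_n$ as the scalar $\kappa e^{-2in\theta}$, where $\kappa\in\mathbb{T}$ does not depend on $n$.
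\end{Lem}
\begin{proof}
Let $w$ and $(c_x)$ be as in the definition of $K_n$. Outside $[w]$, the function $\sigma_\theta(wx)1$ does not depend on $x$. It equals $z^{n+1}$ on $[wx]$ and $z^{n-1}$ on the rest of $[w]$. Hence
\begin{equation}\label{eq:wave}
\sum_xc_x\sigma_\theta(wx)1=z^n(z-z^{-1})\sum_xc_x1_{[wx]}.
\end{equation}
Since $|z|>1$, this shows that the vector $1$ is cyclic.

Let $S$ be the isometry on $K$ given by $(Sv)(\omega):=v(\omega_2\omega_3\cdots)$. Its adjoint is given by $(S^\ast v)(\omega)=q^{-1}\sum_{x\neq\omega_1^{-1}}v(x\omega)$. Summing over all letters, we obtain
\[\Delta:=\sum_x\sigma_\theta(x)=zS+\bar zS^\ast.\]
Under $\nu$, the letters $\omega_n$ form an irreducible aperiodic Markov chain, so $\bigcap_nS^nK=\mathbb{C}1$. Thus $e^{i\theta}S$ is a multiple of the unilateral shift on $K\ominus\mathbb{C}1$, and $\Delta$ has no eigenvector there. So the only eigenvalue of $\Delta$ is $2\sqrt q\cos\theta$, with eigenspace $\mathbb{C}1$. As $1$ is cyclic, this gives both the irreducibility and the inequivalence.

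The function $\varphi(w):=\langle\sigma_\theta(w)1,1\rangle$ depends only on $|w|$, and it satisfies
\[\varphi(e)=1,\qquad\sum_x\varphi(wx)=2\sqrt q\cos\theta\cdot\varphi(w).\]
These conditions determine $\varphi$, and they are the same for $\theta$ and $-\theta$. Hence $\sigma_\theta(w)1\mapsto\sigma_{-\theta}(w)1$ extends to a unitary intertwiner $J$. Its values on $K_n$ are read off from \eqref{eq:wave}.
\end{proof}

\begin{Lem}\label{Lem:pair}
Let $0<\theta<\pi$. The representations $\rho_0:=\tilde\sigma_\theta$ and $\rho_1:=J^\ast\tilde\sigma_{-\theta}(\cdot)J$ of $C(L)\rtimes\Lambda$ agree on $\Lambda$ and agree modulo compact operators. If $f\in C(L)$ and $\rho_0(f)=\rho_1(f)$, then $f$ is constant.
\end{Lem}
\begin{proof}
They agree on $\Lambda$ by the choice of $J$. For $f\in C(L)$, we have $\rho_0(f)-\rho_1(f)=J^\ast[J,f]$. Multiplication by $1_{[w]}$ preserves $K_n$ for all $n\geq|w|$. So $[J,1_{[w]}]$ has finite rank, and $[J,f]$ is compact for every $f\in C(L)$.

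Let $D:=\{f\in C(L):\rho_0(f)=\rho_1(f)\}$. This is a unital $\Lambda$-invariant \Cs-subalgebra. It is also invariant under the automorphisms of the Cayley tree which fix $e$, since they preserve $\nu$ and each $K_n$, and hence commute with $J$. These automorphisms and $\Lambda$ generate a group which is transitive on the pairs of distinct points of $L$. By the Stone--Weierstrass theorem, $D$ is therefore $\mathbb{C}$ or $C(L)$. In the latter case $Jf=fJ1=f$ for every vector $f\in C(L)\subset K$, so $J$ is the identity. This contradicts $e^{-2i\theta}\neq1$.
\end{proof}

\section{Proof of Theorem \ref{Thm:A}}\label{Sec:A}
We induce the pair $(\rho_0,\rho_1)$ from Schottky subgroups to $\Gamma$. These subgroups need not be malnormal. The next lemma replaces malnormality.

\begin{Lem}\label{Lem:meas}
Let $(\Lambda,L)$ be a Schottky pair of rank two and let $g\in\Gamma$. If $\nu(L\cap gL)>0$, then $gL=L$.
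\end{Lem}
\begin{proof}
Call a translate of $L$ \emph{large} if it meets $[x]$ for at least two letters $x$. By Lemma \ref{Lem:null}, there are only finitely many large translates.

By the martingale convergence theorem, there are non-trivial words $w_n$ with
\[\nu([w_n]\cap gL)/\nu([w_n])\to1.\]
We may assume that they all end with the same letter $x$. The element $w_n^{-1}$ maps $[w_n]$ onto $L_x:=L\setminus[x^{-1}]$, multiplying $\nu$ by a constant. Hence $\nu(L_x\cap w_n^{-1}gL)\to\nu(L_x)$. In particular, the sets $w_n^{-1}gL$ are eventually large, so only finitely many distinct sets occur among them. One of them, say $hgL$ with $h\in\Lambda$, therefore contains almost all of $L_x$. Being closed, it contains $L_x$.

For $k\geq0$, the large translate $x^{-k}hgL$ contains $L\setminus[x^{-k-1}]$. The latter sets increase to a dense subset of $L$. By finiteness again, there is $g'\in\Lambda g$ with $L\subset g'L$. The translates $(g')^kL$ are large and increase with $k$, so two consecutive ones coincide. Thus $g'L=L$, and hence $gL=L$.
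\end{proof}

\begin{Lem}\label{Lem:adm}
Let $(\Lambda,L)$ be a Schottky pair of rank two, and let $\rho_0,\rho_1$ be as in Lemma {\rm\ref{Lem:pair}}. Then $(\Ind\rho_0,\Ind\rho_1)$ is an admissible pair for $C(X)\rtimes\Gamma$. Every function in its equalizer is constant on each translate $gL$.
\end{Lem}
\begin{proof}
By Lemmas \ref{Lem:null}, \ref{Lem:ind}, and \ref{Lem:pair}, we only have to show that the commutant of $\Gamma$ on $H:=\bigoplus_{g\Lambda}gK$ is finite dimensional. An element of this commutant is determined by its restriction to $K$. So it suffices to show that the space of $\Lambda$-intertwiners $K\to H$ is finite dimensional.

Let $\Lambda^+$ be the stabilizer of $L$. Write $H=H^+\oplus H^-$, where $H^+$ is the sum of the spaces $gK$ with $g\in\Lambda^+$. Both summands are invariant under $\Lambda$ and $(\Ind\rho_0)(C(X))$.

The spectral measure of $C(X)$ on $gK$ is equivalent to $g_\ast\nu$. By Lemma \ref{Lem:meas}, the spectral measure on $H^-$ is thus concentrated on $X\setminus L$. For a sequence in $\Lambda$, the points $\alpha,\beta$ in (F1) lie in $L$, because $L$ is closed, invariant, and infinite. Hence $\Lambda$ acts properly on $X\setminus L$. Since $\Lambda$ is torsion free, this action is free and has a Borel fundamental domain. Consequently, $\Lambda$ acts on $H^-$ by a multiple of its regular representation. As $\sigma_\theta$ is irreducible, there is no non-zero intertwiner $K\to H^-$.

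By Lemma \ref{Lem:null}, $\Lambda$ contains a finite index normal subgroup $\Lambda_0$ of $\Lambda^+$. The finite group $\Lambda/\Lambda_0$ acts on $\sigma_\theta(\Lambda_0)'$ with only scalar fixed points. Averaging over it gives a state which is at least $[\Lambda:\Lambda_0]^{-1}$ on every non-zero projection. So $K$ is a finite sum of irreducible representations of $\Lambda_0$. By normality, the same holds for each of the finitely many summands $gK$ of $H^+$. Hence the space of intertwiners $K\to H^+$ is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
Fix a loxodromic element $t$, and let $Q$ be the stabilizer of $F:=\{t^+,t^-\}$. By minimality, $Q\neq\Gamma$. If $s\notin Q$, then $sF\cap F=\emptyset$. Indeed, suppose for instance that $sF=\{t^+,\xi\}$ with $\xi\notin F$. Then the sets $t^{-n}sF$ are distinct and converge to $F$, contrary to Lemma \ref{Lem:null}.

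The complement of a proper subgroup generates $\Gamma$. So we can choose a finite generating set $\Sigma$ disjoint from $Q$. For each $s\in\Sigma$, apply Lemma \ref{Lem:pp} to $t$ and $sts^{-1}$. This gives a Schottky pair $(\Lambda_s,L_s)$ of rank two with $t^+,st^+\in L_s$. Take the direct sum over $s\in\Sigma$ of the admissible pairs in Lemma \ref{Lem:adm}, and let $B$ be its equalizer.

A function $f\in B\cap C(X)$ is constant on every $gL_s$. Thus
\[f(gt^+)=f(gst^+)\qquad(g\in\Gamma,\ s\in\Sigma).\]
So $f$ is constant on the dense orbit $\Gamma t^+$, and $B\cap C(X)=\mathbb{C}$. The rest of (1), (2), and (3) follows from Proposition \ref{Prop:eq}, since $C(X)\rtimes\Gamma$ is nuclear exactly when the action is amenable \cite[Theorem 4.4.3]{BO}.

For $\mathbb{F}_d\curvearrowright\partial\mathbb{F}_d$, the pair in Lemma \ref{Lem:pair} is itself admissible, and its equalizer $B_\theta$ satisfies (1)--(3) for the same reasons. By Lemma \ref{Lem:ps} and Proposition \ref{Prop:eq} (iv), the algebras $B_\theta$ with $0<\theta<\pi$ are maximal and mutually distinct.
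\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:B}]
These groups are finitely generated. The actions are minimal convergence actions \cite{Bow, Tuk}, and they are amenable \cite[Sections 5.3 and 5.4]{BO}. So Theorem \ref{Thm:A} gives a nuclear $B$ with $B\cap C(X)=\mathbb{C}$ and $E(B)\not\subset B$. If $\Cr(\Gamma)$ is simple, then every intermediate algebra of a minimal action is simple, by a theorem of Amrutam and Kalantar \cite{AK}.
\end{proof}

\section{Proof of Theorem \ref{Thm:C}}\label{Sec:C}
Let $t$ be a loxodromic element and put $L:=\{t^+,t^-\}$. Let $Q$ be the stabilizer of the set $L$, and let $P\subset Q$ be its pointwise stabilizer. By Lemma \ref{Lem:null}, after replacing $t$ by a power we may assume that $\langle t\rangle$ is a finite index normal subgroup of $Q$. Then $t$ is central in $P$, and the elements of $Q\setminus P$ conjugate $t$ to $t^{-1}$.

For $w\in\mathbb{T}\setminus\{\pm1\}$, let $\mathcal{R}(t,w)$ be the finite set of irreducible summands of the representation of $P$ induced from the character $t\mapsto w$. Each $\tau\in\mathcal{R}(t,w)$ satisfies $\tau(t)=w$. It extends to two representations $\tau_\pm$ of $C(L)\rtimes P$ on its finite dimensional space $K_\tau$, by $\tau_\pm(f):=f(t^\pm)$. Put $\pi^\tau_\pm:=\Ind\tau_\pm$.

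\begin{Lem}\label{Lem:axis}
The following hold.
\begin{enumerate}[\upshape (1)]
\item The pair $(\pi^\tau_+,\pi^\tau_-)$ is admissible, and $\pi^\tau_+|_\Gamma$ is irreducible. The set of eigenvalues of $\pi^\tau_+(t)$ is $\{w\}$ or $\{w,\bar w\}$.
\item Let $a\in C(X)\rtimes\Gamma$ satisfy $E(a)(t^+)\neq E(a)(t^-)$. Then for every $w$ in some non-empty open subset of $\mathbb{T}\setminus\{\pm1\}$, there is $\tau\in\mathcal{R}(t,w)$ with $\pi^\tau_+(a)\neq\pi^\tau_-(a)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1): By Lemmas \ref{Lem:null} and \ref{Lem:ind}, the two representations agree on $\Gamma$ and agree modulo compact operators. For irreducibility we use Mackey's argument \cite{Mac}. The element $t$ permutes the summands $gK_\tau$. So an eigenvector of $t$ is supported on the cosets $gP$ with finite $\langle t\rangle$-orbit. For such a coset, a non-zero power of $t$ fixes $gt^\pm$, and hence $g\in Q$. Now $t$ acts by $w$ on $K_\tau$, and by $\bar w\neq w$ on $gK_\tau$ if $g\in Q\setminus P$. Thus $K_\tau$ is exactly the $w$-eigenspace. An operator commuting with $\Gamma$ preserves $K_\tau$, and it is scalar there by Schur's lemma. Since $K_\tau$ is cyclic, the operator is scalar.

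(2): Let $\Phi_\pm\colon C(X)\rtimes\Gamma\to\Cr(P)$ be the map $\Phi$ followed by evaluation at $t^\pm$. Put $y:=\Phi_+(a)-\Phi_-(a)$. The compression of $\pi^\tau_+(a)-\pi^\tau_-(a)$ to $K_\tau$ is $\tau(y)$. Let $y_0\in\Cr(\langle t\rangle)=C(\mathbb{T})$ be the conditional expectation of $y$. Its integral is $E(a)(t^+)-E(a)(t^-)\neq0$, so $y_0(w)\neq0$ on a non-empty open set. The number $y_0(w)$ is a matrix coefficient of $y$ in the representation of $P$ induced from $t\mapsto w$. Hence $y_0(w)\neq0$ implies $\tau(y)\neq0$ for some $\tau\in\mathcal{R}(t,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:C}]
Take $a\in A$ with $E(a)$ non-constant. By (F2), there is a loxodromic element $t$ with $E(a)(t^+)\neq E(a)(t^-)$. For each $w$ as in Lemma \ref{Lem:axis} (2), choose a corresponding $\tau$, and let $B_w$ be the equalizer of $(\pi^\tau_+|_A,\pi^\tau_-|_A)$. Then $a\notin B_w$.

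By Proposition \ref{Prop:eq}, $B_w$ is maximal in $A$, it is nuclear if $A$ is, and $E(B_w)$ is dense in $E(A)$. In particular, some function in $E(B_w)$ separates $t^+$ from $t^-$. On the other hand, every $f\in B_w\cap C(X)$ satisfies $f(t^+)=f(t^-)$. Thus $E(B_w)\not\subset B_w$.

Finally, $B_w$ determines the class of $\pi^\tau_+|_\Gamma$, and hence the set $\{w,\bar w\}$. So we obtain continuum many distinct algebras.
\end{proof}

\section{Consequences for K-theory and ambient nuclear algebras}\label{Sec:cons}
\begin{Prop}\label{Prop:K}
In the situation of Proposition {\rm\ref{Prop:eq} (iv)}, there is an exact sequence
\[0\to K_0(B)\to K_0(A)\to\mathbb{Z}\to K_1(B)\to K_1(A)\to0.\]
\end{Prop}
\begin{proof}
We write $\pi_0,\pi_1$ also for their amplifications to $\mathbb{M}_n(A)$. Let $\mathcal{U}_n$ be the group of unitaries in $1+\mathbb{K}(H^n)$. The unitary group $U_n(A)$ of $\mathbb{M}_n(A)$ acts on the space $\mathcal{U}_n$ by
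\[u\cdot v:=\pi_0(u)v\pi_1(u)^\ast,\]
and the stabilizer of $1$ is $U_n(B)$.

Fix $v\in\mathcal{U}_n$ and consider
\[\delta_v:=\pi_0-v\pi_1(\cdot)v^\ast\colon\mathbb{M}_n(A)\to\mathbb{K}(H^n).\]
It is the difference of two inequivalent irreducible representations. So $\delta_v^{\ast\ast}$ is surjective, and hence so is $\delta_v$. On skew-adjoint elements, the derivative of $a\mapsto e^a\cdot v$ at $0$ is $a\mapsto\delta_v(a)v$. It is therefore onto the tangent space of $\mathcal{U}_n$ at $v$.

By the Bartle--Graves theorem \cite{BG, Don}, a $C^1$ map between Banach spaces with surjective derivative at a point has a continuous local right inverse there. Thus all orbits are open, and the orbit maps have continuous local sections. Since $\mathcal{U}_n$ is connected, we obtain principal bundles
\[U_n(B)\to U_n(A)\to\mathcal{U}_n,\]
compatible with stabilization in $n$.

Each $\mathcal{U}_n$ has the homotopy type of $U(\infty)$ \cite{Pal}. So its homotopy groups in degrees $0,1,2$ are $0,\mathbb{Z},0$, and stabilization induces isomorphisms on them. Take the homotopy exact sequences and let $n\to\infty$. By Bott periodicity, this gives the stated sequence.
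\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:D}]
Let $A$ be a nuclear intermediate algebra, and suppose that $E(A)=\mathbb{C}$. Then all Fourier coefficients of elements of $A$ are constant. In the regular representation on $\ell^2(\Gamma)$ associated with a point of $X$, the algebra $A$ thus commutes with the right translations. So it generates the group von Neumann algebra, which is then injective. This is impossible, since $\Gamma$ contains $\mathbb{F}_2$. Hence $E(A)\neq\mathbb{C}$, and Theorem \ref{Thm:C} gives a smaller nuclear intermediate algebra.

Now assume that $\Gamma$ has the AP. (For hyperbolic groups this follows from \cite{Oz}.) Then an element of $C(X)\rtimes\Gamma$ whose Fourier coefficients are all constant belongs to $\Cr(\Gamma)$ \cite[Proposition 3.4]{Suz1}. So $\Cr(\Gamma)$ is the only intermediate algebra $D$ with $E(D)=\mathbb{C}$.

Let $t$ run over the loxodromic elements normalized as in Section \ref{Sec:C}. Let $w$ run over a countable dense subset of $\mathbb{T}\setminus\{\pm1\}$, and let $\tau$ run over $\mathcal{R}(t,w)$. Enumerate the equalizers of the pairs $(\pi^\tau_+,\pi^\tau_-)$ as $D_1,D_2,\ldots$. By Lemma \ref{Lem:axis} (2) and (F2), we have $E(\bigcap_nD_n)=\mathbb{C}$. Hence $\bigcap_nD_n=\Cr(\Gamma)$.

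Given $A\neq\Cr(\Gamma)$, consider the algebras $A\cap D_1\cap\cdots\cap D_n$. By Proposition \ref{Prop:eq}, each of them is equal to or maximal in the preceding one, and it is nuclear if $A$ is. Its image under $E$ is dense in $E(A)$, so it is not $\Cr(\Gamma)$. Deleting repetitions therefore leaves an infinite sequence $(A_n)$ with intersection $\Cr(\Gamma)$.

If the K-groups of $A$ have finite rank, Proposition \ref{Prop:K} gives
\[\rank K_1(A_n)-\rank K_0(A_n)=\rank K_1(A)-\rank K_0(A)+n.\]
So the terms are mutually non-isomorphic.
\end{proof}

For example, $C(\partial\mathbb{F}_d)\rtimes\mathbb{F}_d$ is a Cuntz--Krieger algebra \cite{Spi}, so its K-groups are finitely generated. By Proposition \ref{Prop:K}, so are those of $B_\theta$. Applying Corollary \ref{Cor:D} to $B_\theta$, we obtain infinitely many mutually non-isomorphic simple nuclear intermediate algebras, none of which contains a non-constant function.

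\end{document}
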